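\documentclass[a4paper,11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\C}{\mathrm{C}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\cf}{\operatorname{cf}}

\title{Indecomposability of Cartan matrices\\ up to basic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

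\begin{document}
\maketitle

\begin{abstract}\noindent
Sambale asked whether the Cartan matrix of a $p$-block can become block diagonal after a change of basic set. We show that this is impossible for a $p$-solvable group $G$ if $p$ is self-conjugate modulo the order of each $p$-regular element of $G'$, or if $G'$ is $p$-nilpotent. In particular, it is impossible for $2$-blocks of $\{2,3\}$-groups. The same holds for blocks with normal defect group, provided that the inertial quotient acts in an essentially self-dual way or has order less than $2\sqrt p$. The number of simple modules is not restricted. For arbitrary blocks the question remains open.
\end{abstract}

\noindent\textbf{Keywords:} Cartan matrix, basic sets, indecomposable lattices, $p$-solvable groups\\
\textbf{AMS classification:} 20C20, 11H55

\section{Introduction}

Let $B$ be a $p$-block of a finite group $G$ with defect $d$, with $l(B)$ irreducible Brauer characters and with Cartan matrix $C$. No ordering of the Brauer characters puts $C$ into block diagonal form. However, the ordinary character table and perfect isometries control $C$ only up to \emph{basic sets}, that is, up to the substitutions $C\mapsto S^{\mathrm t}CS$ with $S\in\GL(l(B),\ZZ)$. We therefore call $C$ \emph{decomposable} if
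\begin{equation}\label{dec}
S^{\mathrm t}CS=\begin{pmatrix}C_1&0\\0&C_2\end{pmatrix}
\end{equation}
for some such $S$ and non-empty square matrices $C_1$, $C_2$. Otherwise $C$ is \emph{indecomposable}.

In 2010, Sambale~\cite[Question~A]{Sam1} asked whether any block has a decomposable Cartan matrix. His motivation came from bounds on the number of characters in $B$ in terms of quadratic forms (cf.\ Külshammer--Wada~\cite{KW}). For $p$-solvable groups he excluded \eqref{dec} in the special case $C_1=(p^d)$. Later he proved that the decomposition matrix $Q$ of a block does not become block diagonal with respect to any basic set \cite[Proposition~2]{Sam3}. This does not answer the question, since the columns of $QS$ can be orthogonal without having disjoint supports. We are not aware of further general results.

In this paper we rule out all decompositions \eqref{dec} for large classes of $p$-solvable groups. Two notions are needed. We say that a group $N$ is \emph{$p$-self-dual} if it is $p$-solvable and every $p$-chief factor of every subgroup $H\le N$ is a self-dual $\FF_pH$-module. For a normal $p$-subgroup $Q$ of $G$, let $V_Q$ be the direct sum of the factors below $Q$ in a chief series of $G$ through $Q$. We call $Q$ \emph{balanced} for a subgroup $N\le G$ if
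\[V_Q\cong V_1\oplus V_2\oplus V_2\]
for $\FF_pG$-modules $V_1$ and $V_2$ (possibly zero) such that the Brauer character of $V_1$ is real on $N$.

\begin{ThmA}
Let $Q$ be a normal $p$-subgroup of a finite group $G$. Suppose that $Q$ is balanced for $G'$ and that $(G/Q)'$ is $p$-self-dual. Then the Cartan matrix of every $p$-block of $G$ is indecomposable.
\end{ThmA}

The hypothesis holds with $Q=1$ if $G'$ is $p$-nilpotent. It also holds if $G$ is $p$-solvable and $-1$ is a power of $p$ modulo the order of each $p$-regular element of $G'$. The latter is Turyn's self-conjugacy condition~\cite{Turyn}. For instance, Theorem~A applies to all $2$-blocks of all $\{2,3\}$-groups, whatever their $2$-length (see Section~3).

Our second theorem makes no solvability assumption. Recall that the inertial quotient $I$ of a block is a $p'$-group which acts on the defect group $D$.

\begin{ThmB}
Let $B$ be a block of a finite group with normal defect group $D$ and inertial quotient $I$. The Cartan matrix of $B$ is indecomposable in each of the following cases:
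\begin{enumerate}[(i)]
\item $D$ is balanced for $I'$ in the group $D\rtimes I$;
\item $p>|I|^2/4$.
\end{enumerate}
\end{ThmB}

Condition (i) holds for \emph{every} $I$ if $D$ is abelian and has at most two cyclic factors of order $p^a$ for each odd $a$. The conclusion of both theorems passes to perfectly isometric blocks.

We do not settle Sambale's question for arbitrary blocks, nor for all $p$-solvable groups. As explained at the end of the paper, indecomposability for all principal blocks would imply a case of Frobenius' conjecture. Our arguments do not use the classification of the finite simple groups.

\section{Proofs}

We begin with the idea in the case $G=Q\rtimes H$, where $H$ is a $p'$-group. Here the Cartan matrix describes multiplication by $\pi(h)=|\C_Q(h)|$ on $\ZZ\Irr(H)$. Self-duality allows us to write $\pi=\omega\overline\omega$, where $\omega$ is a combination of characters with cyclotomic integer coefficients. Conjugation by $\omega$ turns a decomposition \eqref{dec} into a hermitian idempotent matrix over the cyclotomic integers. Such a matrix is diagonal, so the decomposition comes from a subset of $\Irr(H)$. A congruence modulo $p$ then shows that this subset is a union of blocks. In general we alternate this step with Fong's reduction. The linear characters of $G$ allow us to impose self-duality only on $G'$.

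Let $G^0$ be the set of $p$-regular elements of $G$. On the space $\cf(G^0)$ of complex class functions on $G^0$ we use the inner product
\[\langle\alpha,\beta\rangle:=\frac1{|G|}\sum_{g\in G^0}\alpha(g)\overline{\beta(g)}.\]
Let $L=L(G):=\ZZ\IBr(G)$, and let $P=P(G)\subseteq L$ be spanned by the projective indecomposable characters $\Phi_\phi$. We use the following standard facts (see \cite[Chapters~1--3]{Nav}).
\begin{itemize}
\item The $\Phi_\phi$ are the dual basis of $\IBr(G)$, and their Gram matrix is the Cartan matrix. Its determinant is a power of $p$. Both lattices are orthogonal sums of their block components $L(B)$ and $P(B)$.
\item The determinant of the Brauer character table lies in no prime ideal above $p$.
\item If $B$ has defect $d$, then $p^d$ is the largest elementary divisor of its Cartan matrix, and it occurs exactly once. Moreover, $|G|_p/p^d$ is the largest power of $p$ dividing all $\phi(1)$ with $\phi\in\IBr(B)$.
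\end{itemize}
Thus the Cartan matrix of $B$ is decomposable if and only if $P(B)$ is an orthogonal sum of two non-zero sublattices. An orthogonal projection of $\cf(G^0)$ preserves $P$ if and only if it preserves $L$.

Let $\delta\in\cf(G^0)$ be the characteristic function of $\{1\}$. Its component in a block $B$ is
\begin{equation}\label{delta}
\delta_B=\frac1{|G|}\sum_{\phi\in\IBr(B)}\phi(1)\Phi_\phi.
\end{equation}
The block idempotent of $B$ in $\CC G$ is $\sum_{g\in G^0}\delta_B(g^{-1})g$. For a set $\CB$ of blocks, put $\delta_\CB:=\sum_{B\in\CB}\delta_B$.

Finally, let $\CO$ be the ring of all cyclotomic integers and let $R:=\{z/m:z\in\CO,\ m\in\ZZ,\ p\nmid m\}$. Note that $\sqrt p\in\CO$ and $\CO[1/p]\cap R=\CO$. The first lemma is a familiar consequence of Kronecker's argument on conjugates.

\begin{Lem}\label{diag}
Let $x_1,\ldots,x_n$ be an orthogonal basis of a hermitian space such that all $\langle x_i,x_i\rangle$ are positive rational numbers. If an orthogonal projection $E$ preserves $\bigoplus_i\CO x_i$, then $Ex_i\in\{0,x_i\}$ for all $i$.
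\end{Lem}
\begin{proof}
Write $Ex_j=\sum_ie_{ij}x_i$ and $n_i:=\langle x_i,x_i\rangle$. The equation $\langle Ex_j,x_j\rangle=\langle Ex_j,Ex_j\rangle$ shows that $e_{jj}$ is real and
\[e_{jj}(1-e_{jj})=\sum_{i\ne j}\frac{n_i}{n_j}\,e_{ij}\overline{e_{ij}}.\]
Galois automorphisms of cyclotomic fields commute with complex conjugation. Hence all conjugates of the algebraic integer $e_{jj}$ lie in $[0,1]$. Taking the norm gives $e_{jj}\in\{0,1\}$, and so $e_{ij}=0$ for $i\ne j$.
\end{proof}

We will apply this to a module lying halfway between $\CO P$ and $\CO L$, namely
\[\Lambda(G):=\Bigl\{\alpha\in\CO[1/p]L:\ \alpha(g)\in\sqrt{|\C_G(g)|_p}\,R\ \text{ for all }g\in G^0\Bigr\}.\]
The following description, in the spirit of Watson's transformations of quadratic forms~\cite{Watson}, shows that it depends only on the lattices $P\subseteq L$.

\begin{Lem}\label{hull}
The module $RL$ consists of all $R$-valued functions in $\cf(G^0)$, and
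\[\Lambda(G)=\sum_{i\ge0}p^{i/2}\bigl(\CO L\cap p^{-i}\CO P\bigr).\]
In particular, every linear map preserving $L$ and $P$ preserves $\Lambda(G)$.
\end{Lem}
\begin{proof}
The first claim holds because the Brauer character table is invertible over $R$. By duality, $RP$ consists of the $\alpha$ with $\alpha(g)\in|\C_G(g)|_pR$ for all $g\in G^0$.

It suffices to compare the two sides of the formula after inverting $p$, and after inverting all other primes. In the first case both sides become $\CO[1/p]L$. In the second case both split as direct sums over the $p$-regular classes. At a class with $|\C_G(g)|_p=p^c$, the right hand side contributes
\[\sum_{i\ge0}p^{i/2+\max(0,c-i)}R=p^{c/2}R,\]
as does the left hand side.
\end{proof}

For $N\unlhd G$, let $U_N$ be the space of all $\alpha\in\cf(G^0)$ which vanish outside $N$. Since Brauer characters separate $p$-regular classes,
\begin{equation}\label{supp}
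U_N=\{\alpha\in\cf(G^0):\gamma\alpha=\gamma(1)\alpha\text{ for all }\gamma\in\IBr(G/N)\}.
\end{equation}
The module $\Lambda(G)\cap U_N$ spans $U_N$, as it contains a non-zero multiple of the characteristic function of each $p$-regular class in $N$. For $J\subseteq\cf(G^0)$, let $\delta_J$ be the orthogonal projection of $\delta$ onto the span of $J$.

\begin{Def}
A \emph{frame} for the pair $(G,N)$ is a set $X\subseteq U_N$ with the following properties.
\begin{enumerate}[(F1)]
\item $X$ is an orthogonal $\CO$-basis of $\Lambda(G)\cap U_N$, and $\langle x,x\rangle\in\QQ$ for all $x\in X$.
\item $x(1)\ne0$ for all $x\in X$. Equivalently, $\langle\delta,x\rangle\ne0$.
\item If $J\subseteq X$ and $\delta_J$ is $R$-valued, then $\delta_J=\delta_\CB$ for some set $\CB$ of blocks of $G$.
\end{enumerate}
\end{Def}

To lift frames through normal $p$-subgroups we need the function $\omega$ from the outline. It plays the role of the Weil character of a symplectic module, which has the same absolute values (cf.\ Isaacs~\cite{Isaacs}). We give a construction which does not require an invariant form.

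\begin{Lem}\label{omega}
Let $Q$ be a normal $p$-subgroup of $G$ which is balanced for $N\unlhd G$, and put $\pi(g):=|\C_Q(g)|$. There exists $\omega\in\CO L$ such that the following hold for $g\in G^0$:
\begin{enumerate}[(i)]
\item $\omega(g)\in\sqrt{\pi(g)}\,\CO^\times$;
\item $|\omega(g)|^2=\pi(g)$ if $g\in N$;
\item $\omega(g)=\omega(1)$ if $g\in\C_G(Q)$.
\end{enumerate}
\end{Lem}
\begin{proof}
Write $V_Q\cong V_1\oplus V_2\oplus V_2$ as in the definition, and let $\pi_i(g):=|\C_{V_i}(g)|$. Coprime action gives $\pi=\pi_1\pi_2^2$ on $G^0$. Let $\Sigma(g)$ be the multiset of eigenvalues of $g\in G^0$ on $V_1$, lifted to complex $p'$-roots of unity. Since $V_1$ is defined over $\FF_p$, this multiset is invariant under $\lambda\mapsto\lambda^p$.

Put $q:=p$ if $p>2$, and $q:=4$ if $p=2$. Let $\Xi$ contain exactly one element from each pair $\{\xi,\xi^{-1}\}$ of primitive $q$-th roots of unity. Define
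\[\omega(g):=\pi_2(g)\prod_{\xi\in\Xi}\ \prod_{\lambda\in\Sigma(g)}(1-\xi\lambda).\]
The function $\pi_2$ is a permutation character. The inner product over $\lambda$ equals $\sum_j(-\xi)^j\beta_j(g)$, where $\beta_j$ is the Brauer character of the $j$-th exterior power of $V_1$. Hence $\omega\in\CO L$. Property (iii) is clear.

If $\lambda\ne1$, then the order of $\xi\lambda$ is not a prime power, so $1-\xi\lambda$ is a unit. The number $\prod_{\xi\in\Xi}(1-\xi)$ is $\sqrt p$ times a root of unity. This proves (i).

Now let $g\in N$. The Brauer character of $V_1$ is real on $\langle g\rangle$, so $\Sigma(g)$ is invariant under inversion. With the $q$-th cyclotomic polynomial $f$ we obtain
\[|\omega(g)|^2=\pi_2(g)^2\prod_{\lambda\in\Sigma(g)}f(\lambda)=\pi_2(g)^2\pi_1(g)\prod_{1\ne\lambda\in\Sigma(g)}\frac{1-\lambda^q}{1-\lambda^{q/p}}.\]
The last product is $1$, because $\lambda\mapsto\lambda^p$ permutes $\Sigma(g)$.
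\end{proof}

\begin{Prop}\label{pstep}
Let $Q$ be a normal $p$-subgroup of $G$ which is balanced for $N\unlhd G$. If $(G/Q,NQ/Q)$ has a frame, then so does $(G,N)$.
\end{Prop}
\begin{proof}
Let $H:=G/Q$. The $p$-regular classes of $G$ and $H$ correspond bijectively, so we may identify $\cf(G^0)$ with $\cf(H^0)$. Then $L(G)=L(H)$ and
\[|\C_G(g)|=\pi(g)\,|\C_H(gQ)|\qquad(g\in G^0).\]
All $p$-regular elements of $NQ$ lie in $N$, so $U_N=U_{NQ/Q}$. We mark inner products and projections taken in $H$ by the letter $H$.

Let $\omega$ be as in Lemma~\ref{omega}. Multiplication by $\omega$ is an endomorphism of the free module $\CO[1/p]L$. Its determinant is a product of values of $\omega$, hence a unit of $\CO[1/p]$. Together with Lemma~\ref{omega}(i) this gives $\Lambda(G)=\omega\Lambda(H)$. By Lemma~\ref{omega}(ii),
\[\langle\omega\alpha,\omega\beta\rangle=\langle\alpha,\beta\rangle_H\qquad(\alpha,\beta\in U_N).\]
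If $X$ is a frame for $(H,NQ/Q)$, then $\omega X$ therefore satisfies (F1) and (F2).

It remains to verify (F3). Since $|\omega(1)|^2=|Q|$, we have $\langle\delta,\omega x\rangle=\langle\delta,x\rangle_H/\omega(1)$. Consequently,
\begin{equation}\label{lift}
\delta^H_J=\frac{\omega(1)}{\omega}\,\delta_{\omega J}\qquad(J\subseteq X).
\end{equation}
Suppose that $\delta_{\omega J}$ is $R$-valued, and put $Y:=\C_G(Q)$. By \eqref{lift} and Lemma~\ref{omega}(i), $\delta_J^H$ is $R$-valued and
\begin{equation}\label{cong}
\delta_J^H(g)\in\sqrt p\,R\qquad(g\in G^0\setminus Y).
\end{equation}
By (F3) for $H$, the element $f:=\sum_{h\in H^0}\delta^H_J(h^{-1})h$ is a sum of block idempotents of $H$.

Let $F$ be the residue field of the maximal ideal of $R$ used to define Brauer characters. By \eqref{cong}, the image of $f$ in $FH$ lies in the group algebra of $YQ/Q\cong Y/\Z(Q)$. It is a $G$-invariant central idempotent of that algebra. As $\Z(Q)$ is a central $p$-subgroup of $Y$, the natural map induces a bijection between the blocks of $Y$ and those of $Y/\Z(Q)$ \cite[Theorem~9.10]{Nav}. Hence there is a unique sum $e$ of block idempotents of $Y$ with the same image in $FH$ as $f$. By uniqueness, $e$ is $G$-invariant. It is therefore the sum of the block idempotents of $G$ belonging to some set $\CB$.

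The image of $e$ in $RH$ is a central idempotent with the same reduction as $f$, so it equals $f$. Moreover, $e$ is supported on $Y^0$, which maps bijectively onto $(YQ/Q)^0$. Comparing coefficients, we find that $\delta_\CB=\delta_J^H$ and that this function vanishes outside $Y$. Now \eqref{lift} and Lemma~\ref{omega}(iii) give $\delta_{\omega J}=\delta_\CB$.
\end{proof}

For normal $p'$-subgroups we use Fong's reductions in the following form (see \cite{Fong} and \cite[Chapter~8 and Theorem~9.14]{Nav}). If $\theta$ is an irreducible character of a normal $p'$-subgroup of $G$, then $\cf(G^0|\theta)$ denotes the span of $\IBr(G|\theta)$. It is a sum of block components.

\begin{Lem}[Fong]\label{fong}
Let $K$ be a normal $p'$-subgroup of $G$, and let $T$ be the stabilizer of $\theta\in\Irr(K)$. There exist a finite group $T^*$, a central $p'$-subgroup $Z^*$ with $T^*/Z^*\cong T/K$, a character $\theta^*\in\Irr(Z^*)$ and a linear bijection
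\[\Psi:\cf((T^*)^0|\theta^*)\to\cf(G^0|\theta)\]
with the following properties.
\begin{enumerate}[(i)]
\item $\Psi$ maps $\IBr(T^*|\theta^*)$ onto $\IBr(G|\theta)$, preserves Cartan invariants, and multiplies degrees by $|G:T|\theta(1)$.
\item If $\gamma$ is a Brauer character of $G/K$ and $\gamma^*$ is its restriction to $T/K$, regarded as a Brauer character of $T^*$, then $\Psi(\gamma^*\alpha)=\gamma\Psi(\alpha)$.
\end{enumerate}
\end{Lem}

On modules, $\Psi$ is given by tensoring with a projective extension of $\theta$ to $T$ and then inducing to $G$.

\begin{Prop}\label{frame}
If $N$ is a $p$-self-dual normal subgroup of $G$, then $(G,N)$ has a frame.
\end{Prop}
\begin{proof}
Subgroups and quotients of $p$-self-dual groups are $p$-self-dual. So are central extensions by $p'$-groups, since they introduce no new $p$-chief factors. Let $Z$ be the largest $p'$-subgroup of $N\cap\Z(G)$. We use induction on $|N:Z|$.

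\medskip\noindent\textbf{Case 1:} $N=Z$.\\
For $\theta\in\Irr(N)$, let $\delta_\theta$ be the component of $\delta$ in $\cf(G^0|\theta)$. It equals $\theta/|N|$ on $N$ and vanishes elsewhere. The $\delta_\theta$ form an orthogonal basis of $U_N$. By Lemma~\ref{hull},
\[\Lambda(G)\cap U_N=\bigoplus_\theta\bigl(\Lambda(G)\cap\CC\delta_\theta\bigr).\]
Since $|G|\delta_\theta\in L$, we have $L\cap\QQ\delta_\theta=\ZZ u$ for some $u\ne0$. This $u$ belongs to a $\ZZ$-basis of $L$. Choose $j\in\ZZ$ such that $x_\theta:=p^{j/2}u$ satisfies $x_\theta(1)\in\sqrt{|G|_p}\,R^\times$. Then $\Lambda(G)\cap\CC\delta_\theta=\CO x_\theta$, and $\langle x_\theta,x_\theta\rangle$ is rational. Every $\delta_J$ is a sum of certain $\delta_\theta$, so the $x_\theta$ form a frame.

\medskip
From now on, let $K/Z$ be a chief factor of $G$ with $K\le N$.

\medskip\noindent\textbf{Case 2:} $K/Z$ is a $p$-group.\\
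Then $K=Z\times Q$ for a non-trivial normal $p$-subgroup $Q$ of $G$. The composition factors of $V_Q$ as an $\FF_pN$-module are $p$-chief factors of $N$. They are self-dual, so $Q$ is balanced for $N$. The claim follows by induction and Proposition~\ref{pstep}.

\medskip\noindent\textbf{Case 3:} $K$ is a $p'$-group.\\
The space $\cf(G^0)$ is the orthogonal sum of the $\cf(G^0|\theta)$, where $\theta$ runs through representatives of the $G$-orbits on $\Irr(K)$. Both $\Lambda(G)$ and $U_N$ split accordingly, by Lemma~\ref{hull} and \eqref{supp}.

Fix $\theta$ and apply Lemma~\ref{fong}. Let $N^*/Z^*$ correspond to $(N\cap T)/K$. Then $N^*$ is $p$-self-dual and $|N^*:Z^*|<|N:Z|$. By induction, $(T^*,N^*)$ has a frame $X^*$. By Lemma~\ref{diag}, each element of $X^*$ lies in $\cf((T^*)^0|\theta^*)$ or is orthogonal to it. Let $X_\theta^*$ be the set of elements of the first kind.

The map $\Psi$ is an isometry which respects the blocks and the lattices $L$ and $P$. By Lemma~\ref{hull}, it respects $\Lambda$ and the property of being $R$-valued. The functions $\gamma^*$ with $\gamma\in\IBr(G/N)$ satisfy $\gamma^*(t)=\gamma(1)$ simultaneously at a $p$-regular element $t$ exactly when $t\in N^*$. Hence Lemma~\ref{fong}(ii) and \eqref{supp} show that $\Psi(\alpha)\in U_N$ if and only if $\alpha\in U_{N^*}$. It follows that
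\[X:=\bigcup_\theta\Psi(X_\theta^*)\]
satisfies (F1), where $\Psi$ depends on $\theta$.

For corresponding blocks $B^*$ and $B$, equation \eqref{delta} yields
\[\Psi(\delta_{B^*})=c\,\delta_B,\qquad c:=\frac{|K|}{|Z^*|\theta(1)}\in R^\times.\]
This implies (F2), and also $\Psi(\delta_{J^*})=c\,\delta_{\Psi(J^*)}$ for $J^*\subseteq X_\theta^*$.

Finally, let $J\subseteq X$ be such that $\delta_J\in RL$. Each component of $\delta_J$ in a space $\cf(G^0|\theta)$ lies in $RL$ as well. By (F3) for $X^*$, it is a sum of certain $\delta_B$. This proves (F3) for $X$.
\end{proof}

The last lemma allows us to pass from $G'$ to $G$.

\begin{Lem}\label{perm}
Let $A$ be a finite abelian group and let $M\ne0$ be a direct summand of a finitely generated permutation $\ZZ A$-module. Then $M^A\ne0$.
\end{Lem}
\begin{proof}
Among the irreducible characters of $A$ occurring in $M$, choose $\mu$ of minimal order. Suppose that a prime $\ell$ divides this order, and write $A=A_\ell\times A_{\ell'}$. Let $W$ be the ring of integers of a finite extension of $\QQ_\ell$ containing the $|A|$-th roots of unity.

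The part $M'$ of $W\otimes M$ on which $A_{\ell'}$ acts by $\mu$ is a non-zero direct summand of a permutation $WA_\ell$-module. Transitive permutation $WA_\ell$-modules are indecomposable. By the Krull--Schmidt theorem, $M'$ is itself a permutation $WA_\ell$-module, so it has a non-zero $A_\ell$-fixed vector. Thus the $\ell'$-part of $\mu$ occurs in $M$, contrary to minimality. Hence $\mu=1$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
By Propositions~\ref{frame} and~\ref{pstep}, the pair $(G,G')$ has a frame $X$.

A positive definite $\ZZ$-lattice is an orthogonal sum of non-zero indecomposable sublattices, and these sublattices are uniquely determined (Eichler~\cite{Eichler}, Kneser~\cite{Kneser}). We call them components. Each component $M$ of $P$ lies in some $P(B)$. Call $M$ \emph{small} if the exponent of $M^\#/M$ is less than $p^d$, where $M^\#$ is the dual lattice of $M$ and $d$ is the defect of $B$. The group $L(B)/P(B)$ is the direct sum of the $M^\#/M$. Since the elementary divisor $p^d$ occurs exactly once, $P(B)$ has exactly one component which is not small. (If $d=0$, then $P(B)$ has rank $1$.) We must show that the orthogonal projection $E$ onto the span of all small components is zero.

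Let $A$ be the group of linear Brauer characters of $G$. It acts on $P$ by isometries, permuting the $\Phi_\phi$, and it permutes the blocks without changing their defects. By the uniqueness of the components, $E$ commutes with $A$. By \eqref{supp}, the space of $A$-fixed vectors in $\cf(G^0)$ is $U_{G'}$. Since $E$ preserves $P$ and $L$, Lemma~\ref{hull} shows that it preserves $\Lambda(G)\cap U_{G'}$. By Lemma~\ref{diag}, the restriction of $E$ to $U_{G'}$ is the projection onto the span of some $J\subseteq X$.

The character induced from the trivial character of a Sylow $p$-subgroup restricts to $|G|_{p'}\delta$ on $G^0$. Hence $|G|_{p'}\delta\in L$, and $\delta_J=E\delta$ is $R$-valued. By (F3), $E\delta=\delta_\CB$ for some set $\CB$ of blocks.

Suppose that $\CB$ contains a block $B$, say of defect $d$. Then $E\delta_B=\delta_B$. Therefore the non-zero vector
\[y:=|G|_{p'}\delta_B=\frac{1}{|G|_p}\sum_{\phi\in\IBr(B)}\phi(1)\Phi_\phi\]
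lies in the sum of the $M^\#$, where $M$ runs through the small components of $P(B)$. In particular, the order of $y$ modulo $P(B)$ is less than $p^d$. But the displayed formula shows that this order is exactly $p^d$.

Thus $\CB=\varnothing$ and $\delta_J=0$. By (F2), $J=\varnothing$. This means that the direct summand $E(P)$ of the permutation $\ZZ A$-module $P$ has no non-zero fixed vector. Lemma~\ref{perm} gives $E=0$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
By Külshammer~\cite{Kuel}, $B$ is Morita equivalent to a twisted group algebra of $D\rtimes I$. So we may assume that $G=D\rtimes H$, where $H$ is a $p'$-group with a central subgroup $Z$ acting trivially on $D$ and $H/Z\cong I$. Moreover, $\IBr(B)=\Irr(H|\theta)$ for some $\theta\in\Irr(Z)$.

The $p$-regular elements of $G'$ are conjugate into $H'$, and $H'$ maps onto $I'$. In case (i), Theorem~A therefore applies with $Q=D$.

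Now assume (ii). Let $[\,\cdot\,,\cdot\,]$ be the usual inner product of class functions on $H$, and put $\pi(h):=|\C_D(h)|$. Then $\langle\alpha,\beta\rangle=[\alpha/\pi,\beta]$, and the Cartan matrix $C$ of $B$ is the matrix of multiplication by $\pi$ on $L(B)$. Let $E$ be an orthogonal projection of $\CC L(B)$, with respect to $\langle\,\cdot\,,\cdot\,\rangle$, which preserves $L(B)$. We must show that $E\in\{0,1\}$.

The functions
\[\gamma_h:=\sum_{\chi\in\Irr(H|\theta)}\overline{\chi(h)}\chi\qquad(h\in H)\]
span $\CC L(B)$. Since $\gamma_h$ is supported on the conjugates of $hZ$, we have $\pi\gamma_h=\pi(h)\gamma_h$. Also,
\[[\gamma_h,\gamma_h]\le\sum_{\chi\in\Irr(H|\theta)}\chi(1)^2=|I|.\]
Let $g,h\in H$ with $\pi(g)<\pi(h)$, and consider the algebraic integer $t:=[E\gamma_h,\gamma_g]$. We have $\langle\gamma_h,\gamma_g\rangle=0$, and $2E-1$ is an isometry. The Cauchy--Schwarz inequality gives
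\[|t|=\frac{\pi(g)}2\bigl|\langle(2E-1)\gamma_h,\gamma_g\rangle\bigr|\le\frac{|I|}{2}\sqrt{\frac{\pi(g)}{\pi(h)}}\le\frac{|I|}{2\sqrt p}<1.\]
The Galois conjugates of $t$ arise by replacing $g$ and $h$ with other generators of $\langle g\rangle$ and $\langle h\rangle$. They obey the same bound, so $t=0$.

Since $E$ is self-adjoint, it follows that $E$ preserves every eigenspace of $C$. Hence $E$ commutes with $C$, and so it is also self-adjoint with respect to $[\,\cdot\,,\cdot\,]$. By Lemma~\ref{diag}, $E$ is diagonal in the basis $\IBr(B)$. As no ordering of $\IBr(B)$ makes $C$ block diagonal, $E\in\{0,1\}$.
\end{proof}

\section{Consequences}

We first record conditions on $G$ which are easy to check.

\begin{Cor}\label{solv}
The Cartan matrix of every $p$-block of $G$ is indecomposable in each of the following cases:
\begin{enumerate}[(i)]
\item $G$ is $p$-solvable, and for every $p$-regular $g\in G'$ there exists $j\ge0$ with $g^{p^j}=g^{-1}$;
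\item $|G|=p^aq^b$, where $q$ is an odd prime and $p$ has even order modulo $q$;
\item $G'$ is $p$-nilpotent. This includes all supersolvable groups and all metabelian groups.
\end{enumerate}
\end{Cor}
\begin{proof}
By Theorem~A with $Q=1$, it suffices to show that $G'$ is $p$-self-dual.

The Brauer character $\beta$ of a module over $\FF_p$ satisfies $\beta(g^p)=\beta(g)$. In case (i) it is therefore real, for every subgroup of $G'$. A simple module with real Brauer character is self-dual.

In case (ii), $G$ is solvable by Burnside's theorem. For $b\ge1$, the group $(\ZZ/q^b\ZZ)^\times$ is cyclic and $p$ has even order in it. Hence $-1$ is a power of $p$, and (i) applies.

In case (iii), every subgroup of $G'$ is $p$-nilpotent, so its $p$-chief factors are central.
\end{proof}

Perfectly isometric blocks have the same Cartan matrix up to basic sets~\cite{Broue}. This carries Theorem~B over to blocks whose defect groups are not normal.

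\begin{Cor}\label{abelian}
Let $B$ be a block of $G$ with abelian defect group $D$ and inertial quotient $I$. Suppose that $B$ is perfectly isometric to its Brauer correspondent in $\N_G(D)$. The Cartan matrix of $B$ is indecomposable in each of the following cases:
\begin{enumerate}[(i)]
\item for each odd $a$, a decomposition of $D$ into cyclic groups has at most two factors of order $p^a$;
\item $D\cong Y/p^aY$ as an $I$-module for some $\ZZ I$-lattice $Y$, for example when $I$ is a Weyl group acting on its root lattice;
\item $I$ is abelian or $p>|I|^2/4$.
\end{enumerate}
\end{Cor}
\begin{proof}
We apply Theorem~B to the Brauer correspondent. Case (iii) is immediate. In case (ii), the Brauer character of $V_D$ is rational.

In case (i), write $D=\prod_aD_a$, where $D_a$ is $I$-invariant and is either trivial or homocyclic of exponent $p^a$ \cite[Theorem~5.2.2]{Gor}. Then $V_D$ is the direct sum, over all $a$, of $a$ copies of $D_a/\Phi(D_a)$. The terms with even $a$ form a module $V_2\oplus V_2$. For odd $a$, the group $I'$ acts with determinant $1$ on the space $D_a/\Phi(D_a)$, which has dimension at most $2$. The Brauer character of this space is therefore real on $I'$.
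\end{proof}

The isometry assumed in Corollary~\ref{abelian} is predicted by Broué's conjecture~\cite{Broue}. It exists whenever $G$ is $p$-solvable~\cite{HL}. Case (i) includes homocyclic defect groups of exponent $p^2$ of any rank, with any inertial quotient.

If self-duality holds on the whole group, the proof gives a factorization of the Cartan matrix by a square matrix.

\begin{Cor}\label{root}
Let $B$ be a block of a $p$-self-dual group $G$. Then its Cartan matrix has the form $C=\Omega^{\mathrm t}\overline\Omega$ with $\Omega\in\CO^{l(B)\times l(B)}$.
\end{Cor}
\begin{proof}
Apply Proposition~\ref{frame} with $N=G$. The equality $N=G$ is maintained during the induction. In Case~1 we may then take $x_\theta=\theta$, and both reduction steps preserve norms. Thus the frame is orthonormal. By Lemma~\ref{diag}, each of its elements belongs to a single block. Since $P\subseteq\Lambda(G)$, we may take as columns of $\Omega$ the coordinates of the $\Phi_\phi$ with $\phi\in\IBr(B)$.
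\end{proof}

For example, let $G=S_4$ and $p=2$. We list the values of a function at $1$ and at a $3$-cycle. Up to roots of unity, the frame for $(G,G)$ consists of $x_1=(2\sqrt2,-\sqrt2)$ and $x_2=(4,1)$. The projective indecomposable characters are $(8,2)=2x_2$ and $(8,-1)=\sqrt2\,x_1+x_2$. Hence
\[C=\begin{pmatrix}4&2\\2&3\end{pmatrix}=\begin{pmatrix}0&2\\\sqrt2&1\end{pmatrix}\begin{pmatrix}0&\sqrt2\\2&1\end{pmatrix}.\]
The only possible splitting would separate $x_1$ from $x_2$. It fails because $\delta_{\{x_2\}}=(2/3,1/6)$ is not $2$-integral.

We close with an indication of what the general question involves. Suppose that an arbitrary finite group $G$ has exactly $|G|_{p'}$ elements of $p'$-order. Then the trivial Brauer character satisfies $\langle1,1\rangle=1/|G|_p$. Since $|G|_p\cdot1\in P$, we have $\langle\alpha,1\rangle/\langle1,1\rangle\in\ZZ$ for every $\alpha\in L$. So $\ZZ\cdot1$ is an orthogonal summand of $L$. If the Cartan matrix of the principal block $B_0$ is indecomposable, then $l(B_0)=1$, and $G$ has a normal $p$-complement (see \cite[Chapter~6]{Nav}). This is the case $n=|G|_{p'}$ of Frobenius' conjecture on the solutions of $x^n=1$, which Iiyori and Yamaki~\cite{IY} proved using the classification of the finite simple groups.

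\end{document}
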